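\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\da}{\wh{\alpha}}
\newcommand{\Cal}{\mathcal{C}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Calder\'on's inequalities and their converse\\ for arbitrary families of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a smooth, compactly supported function on $\R^d$ be dilated by an arbitrary measurable family of invertible matrices. We prove that it generates an affine frame for some lattice of translations if and only if its Calder\'on sum is bounded above and below. The bounds of the sum are the limits of the frame constants as the lattice is refined. No expansiveness, lattice counting, local integrability or moment condition is assumed. The result extends to Schwartz generators with quasi-analytic decay. For $d\ge2$ this threshold is exact, and infinite smoothness cannot be replaced by any fixed finite order. The proof attaches to each family a polynomial ideal that describes all its vanishing moment conditions. As an application, for every closed dilation group, every admissible test function gives a frame on every sufficiently dense separated set of parameters.
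\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Given $\psi\in L^2(\R)$, $a>1$ and $b>0$, the first test of whether the system $\{b^{1/2}a^{j/2}\psi(a^j\cdot-bk)\}_{j,k\in\Z}$ is a frame is provided by the Calder\'on sum
\[
\Cal_\psi(\xi)=\sum_{j\in\Z}|\wh\psi(a^j\xi)|^2 .
\]
Chui and Shi \cite{ChuiShi} proved that frame constants $A$ and $B$ force
\begin{equation}\label{eq:calderon}
A\le\Cal_\psi(\xi)\le B\qquad\text{for a.e. }\xi .
\end{equation}
In the other direction, if $\psi$ is sufficiently regular and has mean zero, then (\ref{eq:calderon}) yields a frame for all small $b$ \cite[\S3.3]{Daubechies}. On the line, therefore, the Calder\'on sum decides which good functions generate frames.

In several variables the powers of $a$ are replaced by a family of matrices, which may be continuous and need not expand. Both implications then become delicate. For general families, Barbieri, Hern\'andez and Mayeli \cite{BHM} obtained (\ref{eq:calderon}) from a lattice counting hypothesis on the matrices together with a local integrability hypothesis on $\psi$. Some hypothesis is needed, because van Velthoven and Voigtlaender \cite{VV} have constructed orthonormal wavelets that violate (\ref{eq:calderon}). For compactly supported generators, the converse is usually obtained for one class of dilations at a time, by imposing vanishing moments adapted to that class.

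\medskip

We show that the one-dimensional picture is valid for \emph{every} measurable family of matrices in $GL_d(\R)$. Our main result, Theorem \ref{theo:main}, says in particular that for $\psi\in C_c^\infty(\R^d)$
\[
\begin{array}{c}
\psi\text{ generates a frame for some lattice}\\
\Updownarrow\\
\Cal_\psi\text{ is essentially bounded above and away from zero}\\
\Updownarrow\\
\psi\text{ generates a frame for all sufficiently fine lattices.}
\end{array}
\]
Moreover (\ref{eq:calderon}) holds with the constants of the frame, and the optimal constants converge to the essential bounds of $\Cal_\psi$ as the lattice is refined. Irregular translations are allowed. So are Schwartz generators whose moments satisfy Carleman's condition, such as polynomials times Gaussians. For each fixed family, a finite amount of smoothness suffices. The equations that characterize Parseval frames hold in the same generality (Corollary \ref{cor:parseval}).

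\medskip

The reason is algebraic. The homogeneous polynomials whose truncated Calder\'on sum is bounded span an ideal, which by Hilbert's theorem has finitely many generators $p_1,\dots,p_m$. We prove in Theorem \ref{theo:bessel} that $\Cal_\psi$ is bounded exactly when $\int\psi u=0$ for all polynomial solutions $u$ of
\[
p_1(\partial)u=\dots=p_m(\partial)u=0 .
\]
This is the general form of the condition $\int\psi=0$. It is inherited by the derivatives of $\psi$, so all their Calder\'on sums are bounded as well. That gain of regularity takes the place of both hypotheses in \cite{BHM}, and it also gives the converse.

\medskip

The assumptions on the generator are sharp when $d\ge2$. Theorem \ref{theo:sharp} shows that both implications fail in $C_c^k(\R^d)$ for every finite $k$, and that both fail in the Schwartz class. More precisely, for a regular weight $w$, they hold for all Schwartz generators with $|\psi(x)|\le Ce^{-w(|x|)}$ if and only if
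\[
\int_1^\infty\frac{w(t)}{t^2}\,dt=\infty
\]
(Corollary \ref{cor:threshold}).

When the matrices form a closed group, the ideal is invariant and the dilations can be sampled too. By Theorem \ref{theo:group}, every admissible test function then generates a frame on every sufficiently dense separated subset of the affine group associated with the dilations. The representation need be neither irreducible nor integrable.

\medskip

The closest earlier results are the following.

In \cite{HLW}, \cite{JL} and \cite{FL} the Calder\'on formula or inequalities are proved for generalized shift-invariant systems, under local integrability or unconditional convergence conditions. These works and \cite{BHM} allow rough generators, and the last three allow general LCA groups. We work in $\R^d$ with regular generators, and we show that the convergence is then automatic. The averaging over translations in Lemma \ref{lem:mean} is standard in that literature.

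In \cite{BL} the Calder\'on formula was conjectured for the powers of an arbitrary matrix. It is proved in \cite{EV} under a localization assumption on the wavelet, and disproved in general in \cite{VV}. The latter construction transplants to wavelets a partition of $\Z$ into progressions used in \cite{BR}. We take this idea from those papers. To make the generator regular we add a different device, namely long strings of dilations that contract towards rational lines.

In \cite{ACM} frames with arbitrary dilation matrices are built from band-limited generators. In \cite{Fuhr} and \cite{FT} compactly supported frames are obtained for groups with an open orbit, from sufficiently many vanishing moments and a temperedness condition on the orbit. Groups acting properly and cocompactly on an open set of full measure are treated in \cite{FV}. These three papers cover whole scales of Banach spaces. We treat only $L^2$, but for all closed groups and with the exact moment condition.

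In \cite{FS} it is shown that every bounded continuous frame can be sampled to give a frame. The sampling set there is not prescribed. Our passage from derivative bounds to sampling is the oscillation method of \cite{FG}. The use of the ideal generated by the Taylor coefficients in Proposition \ref{prop:moments} goes back to Bautin's work on limit cycles; see \cite{FY}.

\paragraph{Keywords:} Affine frames; Calder\'on condition; vanishing moments; polynomial ideals; quasi-analytic classes.

\section{Preliminaries}

We write $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$ and $\jb{\xi}=(1+|\xi|^2)^{1/2}$. The letter $C$ denotes constants that may change from line to line.

\subsection{Sampling measures}

Let $G$ be a second countable Lie group of dimension $n$ with a left-invariant Riemannian metric. Its volume $|\cdot|$ is a left Haar measure. Only $G=\R^d$ is needed before Section \ref{sec:groups}.

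\begin{definition}
A Borel measure $\mu$ on $G$ is a \emph{sampling measure of mesh $\delta$} if $G$ has a countable Borel partition into sets $Q_i$ of diameter at most $\delta$ with $\mu(Q_i)=|Q_i|$.
\end{definition}

A lattice $\Gamma\subset\R^d$ will always carry its counting measure multiplied by its covolume. This is a sampling measure whose mesh is the diameter of a fundamental domain. The normalized Haar measure of a closed cocompact subgroup is another example. A separated $\delta$-dense set, weighted by the volumes of its Voronoi cells, gives a sampling measure of mesh $2\delta$.

Fix a basis $(X_i)$ of left-invariant vector fields, and put
\[
\|v\|_*^2=\int_G e_v,\qquad e_v=\sum_{0\le k\le n+1}\ \sum_{i_1,\dots,i_k}|X_{i_1}\cdots X_{i_k}v|^2 .
\]

\begin{lemma}\label{lem:sampling}
There is a nondecreasing function $c$, depending only on $G$ and these choices, such that for every sampling measure $\mu$ of mesh $\delta$ and every continuous $v$ with $\|v\|_*<\infty$,
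\[
\big|\,\|v\|_{L^2(\mu)}-\|v\|_{L^2(G)}\big|\le c(\delta)\,\delta\,\|v\|_* .
\]
\end{lemma}

\begin{proof}
Sobolev's inequality and left invariance give $|\nabla v(y)|^2\le C\int_{B(y,1)}e_v$. Hence, if $y$ and $z$ are at distance at most $\delta$,
\[
|v(y)-v(z)|^2\le C\delta^2\int_{B(z,1+\delta)}e_v .
\]
Integrate this against the measure $\sum_i|Q_i|^{-1}\,\mu|_{Q_i}(dy)\otimes\chi_{Q_i}(z)dz$, omitting null cells. Since all balls of radius $1+\delta$ have the same volume, the result is at most $c(\delta)^2\delta^2\|v\|_*^2$. The marginals of this measure are $\mu$ and the volume, so the triangle inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\mu$ be a sampling measure on $\R^d$, let $a\in GL_d(\R)$, and let $v\in L^2(\R^d)$ be continuous. If $B_R$ is the ball of radius $R$ about the origin, then
\[
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}\int_{\R^d}|v(y-ax)|^2\,d\mu(y)\,dx=\|v\|_2^2 .
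\]
\end{lemma}

\begin{proof}
The average equals $\int|v(z)|^2\,\mu(z+aB_R)\,|aB_R|^{-1}dz$. Only cells within distance $\delta$ of the boundary of $z+aB_R$ contribute to the difference between its $\mu$-measure and its volume. Thus $\mu(z+aB_R)/|aB_R|\to1$ uniformly in $z$.
\end{proof}

\subsection{Affine systems}

Let $(H,\varsigma)$ be a $\sigma$-finite measure space and let $\alpha:H\to GL_d(\R)$ be measurable. Write $\da_h$ for the inverse transpose of $\alpha_h$, and set
\[
D(h)f(x)=|\det\alpha_h|^{1/2}f(\alpha_hx),\qquad T(y)f(x)=f(x-y).
\]
For $\psi,f\in L^2(\R^d)$ let $V_hf(y)=\langle f,D(h)T(y)\psi\rangle$. This is a continuous function of $y$.

\begin{definition}
Let $\mu$ be a sampling measure on $\R^d$. The affine system $\Aff_{\mu,H}(\psi)=\{D(h)T(y)\psi\}$ is a \emph{frame} with constants $0<A\le B<\infty$ if
\[
A\|f\|_2^2\le\int_H\|V_hf\|_{L^2(\mu)}^2\,d\varsigma(h)\le B\|f\|_2^2\qquad\text{for all }f\in L^2(\R^d).
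\]
It is \emph{Bessel} if the upper estimate holds. For $s\ge0$ we put
\[
\Cal^s_\psi(\xi)=\int_H|\wh\psi(\da_h\xi)|^2\jb{\da_h\xi}^{2s}\,d\varsigma(h),
\]
and we call $\Cal_\psi=\Cal_\psi^0$ the \emph{Calder\'on sum}.
\end{definition}

Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\int_H\|V_hf\|_2^2\,d\varsigma=\int|\wh f|^2\Cal_\psi,\qquad
\int_H\|V_hf\|_*^2\,d\varsigma\le C\int|\wh f|^2\Cal^{d+1}_\psi .
\end{equation}
If $\wh\psi$ is continuous, then $\Cal_\psi$ is lower semicontinuous by Fatou's lemma. An upper bound that holds almost everywhere then holds everywhere.

For finitely many generators one adds the corresponding frame sums and Calder\'on sums. Our results on frames hold in that form with the same proofs, because a finite union of systems is Bessel exactly when each of them is.

\subsection{Quasi-analytic decay and division}

\begin{definition}
A nonzero function $\psi$ has \emph{Carleman decay} if its moments $M_n=\int\max(1,|x|)^n|\psi(x)|\,dx$ are finite and $\sum_{n\ge1}M_n^{-1/n}=\infty$. A function $\psi\in L^2(\R^d)$ is \emph{$N$-regular} if $\wh\psi$ is smooth and
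\[
|\partial^\beta\wh\psi(\eta)|\le C\jb{\eta}^{-N}\qquad\text{for }|\beta|\le N .
\]
\end{definition}

Compact support and exponential decay both imply Carleman decay; see Lemma \ref{lem:weights} for more. Schwartz functions and functions in $C_c^N(\R^d)$ are $N$-regular.

We use two classical theorems.

\medskip
\noindent\emph{The Denjoy--Carleman theorem} \cite[Chapter IV]{Koosis}. For a positive log-convex sequence $(M_n)$, the conditions
\[
\sum_nM_n^{-1/n}=\infty,\qquad\sum_n\frac{M_n}{M_{n+1}}=\infty,\qquad\int_1^\infty\log\sup_n\frac{t^n}{M_n}\,\frac{dt}{t^2}=\infty
\]
are equivalent. When they hold, a smooth function $g$ on an interval with $|g^{(n)}|\le C^{n+1}M_n$ for all $n$ is zero as soon as all its derivatives vanish at one point.

\medskip
\noindent\emph{Malgrange's theorem} \cite[Chapter VI, \S1]{Malgrange}. An ideal of $C^\infty(\R^d)$ generated by finitely many real analytic functions is closed.

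\medskip
By the \emph{Taylor terms} of a smooth function we mean the homogeneous components of its Taylor series at the origin.

\begin{lemma}\label{lem:division}
Let $p_1,\dots,p_m$ be real homogeneous polynomials. Let $I$ and $J$ be the ideals they generate in $\C[\eta_1,\dots,\eta_d]$ and in $C^\infty(\R^d)$, and put $P=\sum_kp_k^2$.
\begin{itemize}
\item[i.] There are $C$, $R$ and an integer $r\ge d$ such that
\[
|\phi(\eta)|^2\le C\|\phi\|^2_{C^r(B_R)}P(\eta)\qquad\text{for all }\phi\in J\text{ and }|\eta|\le1 .
\]
\item[ii.] Let $\phi$ be the sum of a polynomial and of $\wh\psi$, where $\psi$ has Carleman decay. If all Taylor terms of $\phi$ belong to $I$, then $\phi\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
By Malgrange's theorem $J$ is a Fr\'echet space. The continuous surjection $(a_k)\mapsto\sum a_kp_k$ from $C^\infty(\R^d)^m$ onto $J$ is therefore open. Applying this to the seminorm $\max_k\sup_{|\eta|\le1}|a_k(\eta)|$ gives $i$.

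For $ii$, since $J$ is closed, it is enough to show that $u(\phi)=0$ for every compactly supported distribution $u$ that annihilates $J$. Let $l$ be the order of $u$, and put $g(t)=u(\phi(t\,\cdot))$. The number $g^{(n)}(0)/n!$ is the value of $u$ on the $n$-th Taylor term of $\phi$, so it is zero. For $|t|\le2$, $|\beta|\le l$ and $\eta$ in a fixed ball,
\[
\big|\partial_\eta^\beta\big[(x\cdot\eta)^ne^{-2\pi itx\cdot\eta}\big]\big|\le C^{n+1}\max(1,|x|)^{n+l}.
\]
It follows that $|g^{(n)}(t)|\le C^{n+1}M_{n+l}$ on $[-2,2]$. The moments are log-convex by the Cauchy--Schwarz inequality, and the second Denjoy--Carleman condition is unaffected by a shift of the index. Hence $g=0$, and $u(\phi)=g(1)=0$.
\end{proof}

\section{The Calder\'on sum and the frame condition}\label{sec:main}

In this section the only standing assumptions are the following.

\smallskip
\noindent{\bf I)} $(H,\varsigma)$ is a $\sigma$-finite measure space.

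\noindent{\bf II)} The map $\alpha:H\to GL_d(\R)$ is measurable.

\subsection{The moment ideal}

\begin{definition}
The \emph{moment ideal} $I_H$ is the linear span of the homogeneous polynomials $p$ such that
\begin{equation}\label{eq:ideal}
\sup_{\xi\in\R^d}\int_{\{h\,:\,|\da_h\xi|<1\}}|p(\da_h\xi)|^2\,d\varsigma(h)<\infty .
\end{equation}
\end{definition}

In each degree, condition (\ref{eq:ideal}) defines a vector space. It is preserved by complex conjugation and by multiplication by a coordinate. So $I_H$ is a homogeneous ideal, and by Hilbert's basis theorem it has finitely many real homogeneous generators $p_1,\dots,p_m$. We allow $m=0$, which corresponds to $I_H=\{0\}$.

Let $J_H$, $P$ and $r$ be the objects that Lemma \ref{lem:division} associates with these generators, and set
\[
\Theta(\xi)=\int_{\{h\,:\,|\da_h\xi|<1\}}P(\da_h\xi)\,d\varsigma(h),\qquad N_H=r+d+2 .
\]
By definition, $\Theta$ is bounded.

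The next proposition is the central step. It extracts the individual Taylor terms of $\wh\psi$ from the Calder\'on sum, and it uses no smoothness of $\psi$.

\begin{proposition}\label{prop:moments}
If $\psi$ has Carleman decay and $\Cal_\psi$ is essentially bounded, then all Taylor terms of $\wh\psi$ belong to $I_H$.
\end{proposition}

\begin{proof}
Let $q_n$ be the Taylor term of degree $n$. By Hilbert's theorem there is $K$ such that the ideal generated by all the polynomials $\mathrm{Re}\,q_n$, $\mathrm{Im}\,q_n$ is generated by those with $n\le K$. It suffices to prove that $q_0,\dots,q_K\in I_H$. Put
\[
Q=\Big(\sum_{n\le K}|q_n|^2\Big)^{1/2},\qquad\rho=\wh\psi-\sum_{n\le K}q_n .
\]

Each $q_n$ with $n>K$ is a combination of the generators with homogeneous coefficients of positive degree. So the Taylor terms of $\rho$ lie in the ideal generated by the polynomials $\eta_i\,\mathrm{Re}\,q_n$ and $\eta_i\,\mathrm{Im}\,q_n$, where $1\le i\le d$ and $n\le K$. Lemma \ref{lem:division}, applied to these polynomials, gives
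\[
|\rho(\eta)|\le C_1|\eta|\,Q(\eta)\qquad\text{for }|\eta|\le1 .
\]
We have $Q(s\eta)\le Q(\eta)$ for $0\le s\le1$, and the functions $1,s,\dots,s^K$ are linearly independent in $L^2(0,1)$. Therefore, for some $c_1>0$ and all $|\eta|\le1$,
\[
\Big(\int_0^1|\wh\psi(s\eta)|^2ds\Big)^{1/2}\ge\Big\|\sum_{n\le K}s^nq_n(\eta)\Big\|_{L^2(0,1)}-C_1|\eta|Q(\eta)\ge(c_1-C_1|\eta|)\,Q(\eta).
\]
Choose $\tau\in(0,1)$ with $C_1\tau\le c_1/2$. For every $\xi$, Tonelli's theorem now yields
\[
\int_{\{|\da_h\xi|<\tau\}}Q(\da_h\xi)^2\,d\varsigma(h)\le\frac4{c_1^2}\int_0^1\Cal_\psi(s\xi)\,ds\le\frac4{c_1^2}\|\Cal_\psi\|_\infty .
\]
Replacing $\xi$ by $\tau\xi$ and using homogeneity, we obtain (\ref{eq:ideal}) for each of $q_0,\dots,q_K$.
\end{proof}

\begin{proposition}\label{prop:weighted}
Let $s\ge0$ be an integer. If $\psi$ is $(r+s+1)$-regular and $\wh\psi\in J_H$, then
\begin{equation}\label{eq:weighted}
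\Cal_\psi^s(\xi)\le C\sum_{l\ge0}4^{-l}\,\Theta(2^{-l}\xi)\qquad\text{for all }\xi .
\end{equation}
In particular $\Cal^s_\psi$ is bounded.
\end{proposition}

\begin{proof}
Lemma \ref{lem:division} gives $|\wh\psi|^2\le CP$ on the unit ball. This accounts for the term $l=0$.

Let $\beta$ be smooth, supported in $\{1/4<|\eta|<2\}$, and equal to $1$ on $\{1/2\le|\eta|\le1\}$. Since the $p_k$ are homogeneous, $\beta\,\wh\psi(2^l\cdot)\in J_H$ for $l\ge1$. By regularity, its $C^r$ norm is at most $C2^{lr}2^{-l(r+s+1)}$. A second application of Lemma \ref{lem:division} gives
\[
|\wh\psi(\eta)|^2\jb{\eta}^{2s}\le C\,4^{-l}P(2^{-l}\eta)\qquad\text{for }2^{l-1}\le|\eta|<2^l .
\]
Put $\eta=\da_h\xi$, integrate over $H$, and sum in $l$.
\end{proof}

\subsection{Bessel systems}

\begin{theorem}\label{theo:bessel}
Let $\psi$ be $N_H$-regular with Carleman decay. The following are equivalent.
\begin{itemize}
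\item[i.] $\Aff_{\mu,H}(\psi)$ is Bessel for some sampling measure $\mu$.
\item[ii.] $\Cal_\psi$ is bounded.
\item[iii.] $\int\psi u=0$ for every polynomial $u$ with $p_1(\partial)u=\dots=p_m(\partial)u=0$.
\item[iv.] $\wh\psi\in J_H$.
\item[v.] $\Cal_\psi^{d+1}$ is bounded.
\item[vi.] $\Aff_{\mu,H}(\psi)$ is Bessel for every sampling measure $\mu$.
\end{itemize}
Moreover, any Bessel constant in $i$ is an upper bound for $\Cal_\psi$.
\end{theorem}

\begin{proof}
$i\Rightarrow ii$. For $f\in L^2(\R^d)$ put
\begin{equation}\label{eq:Fh}
F_h(x)=\|V_h(T(x)f)\|^2_{L^2(\mu)}=\int|V_hf(y-\alpha_hx)|^2\,d\mu(y).
\end{equation}
If $B$ is a Bessel constant, then $\int_HF_h(x)\,d\varsigma(h)\le B\|f\|_2^2$ for all $x$. Average over $x\in B_R$ and let $R\to\infty$. Lemma \ref{lem:mean}, Fatou's lemma and (\ref{eq:plancherel}) give $\int|\wh f|^2\Cal_\psi\le B\|f\|_2^2$. Hence $\Cal_\psi\le B$.

$ii\Rightarrow iii\Rightarrow iv$. The pairing $(q,u)\mapsto q(\partial)u$ is nondegenerate on homogeneous polynomials of degree $n$. The annihilator of the degree $n$ part of $I_H$ consists of those $u$ with $p_k(\partial)u=0$ for all $k$. The $n$-th Taylor term of $\wh\psi$ is
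\[
q_n(\eta)=\frac{(-2\pi i)^n}{n!}\int\psi(x)(x\cdot\eta)^ndx ,
\]
so $q_n(\partial)u=(-2\pi i)^n\int\psi u$ when $u$ is homogeneous of degree $n$. The homogeneous components of a solution are again solutions. Thus $iii$ says exactly that all $q_n$ belong to $I_H$. This follows from $ii$ by Proposition \ref{prop:moments}, and it implies $iv$ by Lemma \ref{lem:division}.

$iv\Rightarrow v$ is Proposition \ref{prop:weighted}. The implication $v\Rightarrow vi$ follows from Lemma \ref{lem:sampling} and (\ref{eq:plancherel}), and $vi\Rightarrow i$ is trivial.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{theo:main}
Let $\{\alpha_h\}_{h\in H}$ be any measurable family in $GL_d(\R)$, and let $\psi$ be $N_H$-regular with Carleman decay. In particular, $\psi$ may be any nonzero function in $C_c^\infty(\R^d)$.
\begin{itemize}
\item[i.] If $\Aff_{\mu,H}(\psi)$ is a frame with constants $A$ and $B$ for some sampling measure $\mu$, then $A\le\Cal_\psi\le B$ almost everywhere.
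\item[ii.] Conversely, suppose that $0<A\le\Cal_\psi\le B<\infty$ almost everywhere. Then there are $\delta_0,c_0>0$ such that, for every sampling measure $\mu$ of mesh $\delta\le\delta_0$, the system $\Aff_{\mu,H}(\psi)$ is a frame with constants
\[
(\sqrt A-c_0\delta)^2\qquad\text{and}\qquad(\sqrt B+c_0\delta)^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
In both cases Theorem \ref{theo:bessel} shows that $\Cal_\psi^{d+1}$ is bounded. By (\ref{eq:plancherel}),
\begin{equation}\label{eq:sobolev}
\int_H\|V_hf\|_*^2\,d\varsigma(h)\le C\|f\|_2^2 .
\end{equation}

In case $i$, the upper bound is contained in Theorem \ref{theo:bessel}. For the lower bound, the functions (\ref{eq:Fh}) satisfy $\int_HF_h(x)\,d\varsigma(h)\ge A\|f\|_2^2$ for all $x$. The norm $\|\cdot\|_*$ is translation invariant, so Lemma \ref{lem:sampling} gives
\begin{equation}\label{eq:domination}
\sup_xF_h(x)\le C\|V_hf\|_*^2 .
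\end{equation}
The right side is integrable over $H$ by (\ref{eq:sobolev}). Dominated convergence, Lemma \ref{lem:mean} and (\ref{eq:plancherel}) then give
\[
A\|f\|_2^2\le\lim_{R\to\infty}\int_H\frac1{|B_R|}\int_{B_R}F_h(x)\,dx\,d\varsigma(h)=\int|\wh f|^2\Cal_\psi .
\]
As $f$ is arbitrary, $\Cal_\psi\ge A$ almost everywhere.

In case $ii$, let $\delta\le1$. By Lemma \ref{lem:sampling}, the triangle inequality in $L^2(\varsigma)$ and (\ref{eq:sobolev}),
\[
\bigg|\Big(\int_H\|V_hf\|^2_{L^2(\mu)}\,d\varsigma\Big)^{1/2}-\Big(\int|\wh f|^2\Cal_\psi\Big)^{1/2}\bigg|\le c_0\delta\|f\|_2 .
\]
It remains to take $\delta_0\le1$ with $c_0\delta_0<\sqrt A$.
\end{proof}

The same estimates determine which families admit well-localized frames.

\begin{corollary}\label{cor:existence}
There exist a sampling measure and finitely many $N_H$-regular functions with Carleman decay that generate a frame if and only if $\operatorname{ess\,inf}\Theta>0$. In that case the functions $p_1(\partial)\varphi,\dots,p_m(\partial)\varphi$ generate a frame for all sufficiently fine lattices, whenever $\varphi\in C_c^\infty(\R^d)$ and $\wh\varphi$ has no zero in the closed unit ball.
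\end{corollary}

\begin{proof}
The Calder\'on sum of the functions $p_k(\partial)\varphi$ is bounded by Proposition \ref{prop:weighted}, and it is at least a positive multiple of $\Theta$. If $\operatorname{ess\,inf}\Theta>0$, Theorem \ref{theo:main} applies.

Conversely, given a frame, Theorem \ref{theo:main} and (\ref{eq:weighted}) show that the sum $\sum_l4^{-l}\Theta(2^{-l}\xi)$ is essentially bounded below. Since $\Theta$ is bounded, so is some partial sum over $l\le l_0$. By homogeneity of the $p_k$, each term of that partial sum is at most $C\,\Theta(2^{-l_0}\xi)$.
\end{proof}

They also remove the local integrability condition from the characterization of Parseval frames in \cite{HLW}. We state this for $\Z^d$; other lattices reduce to it by a linear change in $\alpha$ and $\psi$.

\begin{corollary}\label{cor:parseval}
Let $H$ be countable, with counting measure, and let $\psi$ be $N_H$-regular with Carleman decay. The following are equivalent.
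\begin{itemize}
\item[i.] $\{D(h)T(k)\psi\}_{h\in H,\,k\in\Z^d}$ is a Parseval frame.
\item[ii.] For every $\zeta\in\R^d$ and almost every $\xi$,
\[
t_\zeta(\xi):=\sum_{h\,:\,\da_h\zeta\in\Z^d}\ol{\wh\psi(\da_h\xi)}\,\wh\psi(\da_h(\xi+\zeta))=\delta_{\zeta,0}.
\]
\item[iii.] The system is Bessel with constant $1$, and $\Cal_\psi=1$ almost everywhere.
\end{itemize}
In particular, an orthonormal system of this form is complete if and only if $\Cal_\psi=1$ almost everywhere.
\end{corollary}

\begin{proof}
Each condition makes $\Cal_\psi$ bounded. By (\ref{eq:sobolev}) and (\ref{eq:domination}), $F=\sum_hF_h$ is then a uniformly convergent series of continuous periodic functions. So $F$ is almost periodic. Computing the Fourier coefficients of each $F_h$, we find that the coefficient of $F$ at the frequency $\zeta$ is
\[
\int\wh f(\xi)\,\ol{\wh f(\xi+\zeta)}\,t_\zeta(\xi)\,d\xi .
\]
Condition $i$ says that $F\equiv\|f\|_2^2$ for all $f$. This is equivalent to $ii$ by uniqueness of the coefficients and polarization. Clearly $i$ and $ii$ together give $iii$. Under $iii$, the function $\|f\|_2^2-F$ is nonnegative, almost periodic and of mean zero, so it vanishes.
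\end{proof}

\section{Groups of dilations}\label{sec:groups}

Now let $H$ be a closed subgroup of $GL_d(\R)$ with left Haar measure $da$, and take $\alpha_a=a^{-1}$. Then
\[
\Cal_\psi(\xi)=\int_H|\wh\psi(a^{t}\xi)|^2\,da .
\]
The group $G=\R^d\rtimes H$ acts on $L^2(\R^d)$ by $\pi(x,a)\psi=|\det a|^{-1/2}\psi(a^{-1}(\cdot-x))$. We give $G$ a left-invariant Riemannian metric with volume $|\det a|^{-1}dx\,da$. The transform $W_\psi f(g)=\langle f,\pi(g)\psi\rangle$ satisfies
\begin{equation}\label{eq:transform}
\|W_\psi f\|^2_{L^2(G)}=\int|\wh f|^2\Cal_\psi .
\end{equation}
The function $\psi$ is called \emph{admissible} when $\Cal_\psi=1$ almost everywhere.

\subsection{Discretization}

\begin{theorem}\label{theo:group}
Let $H$ be any closed subgroup of $GL_d(\R)$. Let $\psi$ have Carleman decay and be $N$-regular, with $N=r+\dim G+2$. Suppose that $0<A\le\Cal_\psi\le B<\infty$ almost everywhere. Then there is $\delta_0>0$ such that $\{\pi(g)\psi\}_{g\in X}$ is a frame of $L^2(\R^d)$ for every separated, $\delta_0$-dense set $X\subset G$.

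If $X$ is $\delta$-dense with $\delta\le\delta_0$, and the frame sum is weighted by the volumes of the Voronoi cells, the frame constants can be taken to be $A-O(\delta)$ and $B+O(\delta)$.
\end{theorem}

\begin{proof}
We first show that $I_H$ is invariant. Let $p$ be homogeneous and satisfy (\ref{eq:ideal}), and let $b\in H$. If $|a^t\xi|<1$, then $|(ab)^t\xi|<\|b\|$. Right translation multiplies Haar measure by a constant, so
\[
\int_{\{|a^t\xi|<1\}}|p(b^ta^t\xi)|^2da\le C_b\int_{\{|a^t\xi|<\|b\|\}}|p(a^t\xi)|^2da .
\]
After rescaling $\xi$, we see that $p(b^t\cdot)$ satisfies (\ref{eq:ideal}).

The homogeneous components of $I_H$ are finite dimensional, so we may differentiate in $b$. Thus $I_H$ is preserved by the vector fields $(Y^t\eta)\cdot\nabla$, for $Y$ in the Lie algebra of $H$. By Leibniz' rule, so is $J_H$.

On the Fourier side, each generator $d\pi(X_i)$ is a combination of such a vector field and multiplication by a polynomial of degree at most one. It therefore preserves $J_H$, and it lowers the order of regularity by at most one. We have $\wh\psi\in J_H$ by Theorem \ref{theo:bessel}. Hence, for $k\le\dim G+1$, the function
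\[
\psi'=d\pi(X_{i_1})\cdots d\pi(X_{i_k})\psi
\]
is $(r+1)$-regular and has its Fourier transform in $J_H$. By Proposition \ref{prop:weighted}, $\Cal_{\psi'}$ is bounded.

Since $X_{i_1}\cdots X_{i_k}W_\psi f=W_{\psi'}f$, formula (\ref{eq:transform}) gives $\|W_\psi f\|_*\le C\|f\|_2$. Lemma \ref{lem:sampling}, applied to the Voronoi measure of $X$, now yields the weighted frame inequalities. The weights lie between two positive constants because $X$ is separated and $\delta$-dense. They can therefore be removed.
\end{proof}

\subsection{Examples}

\subsubsection{Powers of one matrix}

Let $\da_j=E^j$ for $j\in\Z$, with counting measure. If $E$ or $E^{-1}$ is expansive, then $I_H=(\eta_1,\dots,\eta_d)$. Condition $iii$ of Theorem \ref{theo:bessel} is then the familiar $\int\psi=0$.

Otherwise $E$ has eigenvalues with $|\lambda_+|\ge1\ge|\lambda_-|$, possibly equal. The corresponding left eigenvectors show that almost every orbit stays away from the origin. After scaling, a set of positive measure has orbits that miss the unit ball, and $\Theta$ vanishes on it. By Corollary \ref{cor:existence}, no finite set of test functions generates a frame, for any lattice.

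\subsubsection{Groups with open orbits}

Let $Y_1,\dots,Y_n$ be an orthonormal basis of the Lie algebra of $H$. Let $\Delta(\eta)$ be the sum of the squares of the $d\times d$ minors of the matrix $(Y_1^t\eta,\dots,Y_n^t\eta)$. The set $\{\Delta\ne0\}$ is the union of the open orbits. It has finitely many components, each contained in one orbit. Assume that it is nonempty and that the stabilizers $H_\eta$ of its points are compact.

By the coarea formula, the map $a\mapsto a^t\xi$ sends Haar measure to $\omega(\eta)\,d\eta$ on the orbit of $\xi$. Up to normalization,
\[
\omega(\eta)=\mathrm{vol}(H_\eta)\,\Delta(\eta)^{-1/2}.
\]
The form $-\mathrm{tr}(YY')$ is positive definite on the Lie algebra of $H_\eta$, and it is invariant under conjugation. The volume of $H_\eta$ for this form is therefore constant along each orbit. Its ratio to $\mathrm{vol}(H_\eta)$ is a continuous semialgebraic function of $\eta$. So $\omega$ is continuous and semialgebraic on $\{\Delta\neq0\}$. By \cite[Proposition 2.6.4]{BCR}, the product $\Delta^k\omega$, extended by zero, is continuous on $\R^d$ for some $k$. Hence $p=\Delta^k$ satisfies (\ref{eq:ideal}), first for $\xi$ in the open orbits and then for all $\xi$ by lower semicontinuity.

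Take any nonzero $\varphi\in C_c^\infty(\R^d)$ and put $\psi=\Delta(\partial)^k\varphi$. Then $\Cal_\psi$ is bounded and constant on each open orbit. These constants are positive because $\wh\psi$ is analytic and nonzero. By Theorem \ref{theo:group}, every such group has frames with a single generator in $C_c^\infty(\R^d)$.

For the shearlet group, $\omega$ is a multiple of $|\eta_1|^{-d}$, so $I_H=(\eta_1^{\lceil d/2\rceil})$. In the plane, a single directional vanishing moment is thus the exact condition on a test function.

\subsubsection{A group with noncompact orbit space}

In $\R^4$, let $H$ act on frequencies by
\[
\xi\mapsto t\,(\xi_1,\ \xi_2+k_2\xi_1,\ \xi_3+k_3\xi_1,\ \xi_4),\qquad t>0,\quad k\in\R^2,
\]
with Haar measure $dk\,dt/t$. The points of $\{\xi_1=0\}$ have noncompact stabilizers, and the invariant function $\xi_4/\xi_1$ is essentially unbounded. Hence $H$ does not act properly and cocompactly on any open set of full measure, and the theory of \cite{FV} does not apply.

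Let $\varphi\in C_c^\infty(\R^4)$ be radial and nonzero, and let $\wh\psi=\eta_1(\eta_1+i\eta_4)\wh\varphi$. For $\xi_1\ne0$ a change of variables gives
\[
\Cal_\psi(\xi)=\int_0^\infty\int_{\R^2}t\,|\wh\varphi(t,u,0)|^2\,du\,dt .
\]
This is a positive constant, so Theorem \ref{theo:group} applies to $\psi$.

\section{Optimality of the hypotheses}\label{sec:sharp}

In this section $d\ge2$, all families are countable with counting measure, and the translation lattice is $\Z^d$. We first build a system with infinitely many generators $\sigma_0,\sigma_1,\dots$, each with its own dilations. We then show that one regular function can replace all of them.

\subsection{A model system}

Write $\xi=(\xi_1,\xi')\in\R\times\R^{d-1}$. Let $\Pi_i$ be the matrix that exchanges the coordinates $1$ and $i$, with $\Pi_1$ the identity. Fix smooth compactly supported functions $\Phi$, $\theta$, $\chi$ with values in $[0,1]$ such that:
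\begin{itemize}
\item $\Phi$, on $\R^d$, is supported in $\{\frac1{16}<|\eta|<\frac12,\ |\eta_1|>\frac{|\eta|}{2\sqrt d}\}$ and equals $1$ on $\{\frac18\le|\eta|\le\frac14,\ |\eta_1|\ge\frac{|\eta|}{\sqrt d}\}$;
\item $\theta$, on $\R$, is supported in $\{0<|t|<\frac12\}$ and equals $1$ on $\{\frac1{128\sqrt d}\le|t|\le\frac14\}$;
\item $\chi$, on $\R^{d-1}$, is supported in $\{|u|<\frac12\}$ and equals $1$ on $\{|u|\le\frac14\}$.
\end{itemize}

Let $K\ge4$ be an integer. We treat two configurations at once.
\begin{itemize}
\item[(a)] Put $Z=\Z\setminus[0,4K]$, and choose integers $a_n$ such that the progressions $a_n+K^n\Z$, $n\ge1$, partition $\Z$. To do this, enumerate $\Z$ and let $a_n$ be the first integer not yet covered, as in \cite{BR}.
\item[(b)] Put $Z=\Z$ and $a_n=0$ for all $n$.
\end{itemize}

For $n\ge1$ we shall choose a positive integer $b_n$, a number $\epsilon_n>0$ with $\epsilon_n^{-2}$ an integer, and a set $\mathcal L_n\subset[1,\infty)$ with exactly $\epsilon_n^{-2}$ elements. Define
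\[
S_n\eta=(\eta_1,\ \eta_2+b_n\eta_1,\ \eta_3,\dots,\eta_d),\qquad v_n=(1,b_n,0,\dots,0),
\]
\[
G_n(s)=K^{-n/2}\,\theta(K^{-n}s)\,e^{-2\pi ia_nK^{-n}s}.
\]
The generators are given by
\[
\wh\sigma_0=K^{-1/2}\Phi,\qquad\wh\sigma_n(S_n(s,u))=\epsilon_nG_n(s)\chi(u)\quad(n\ge1).
\]
The family $H$ is the disjoint union of sets $H_0,H_1,\dots$, whose matrices $\da_h$ are
\begin{align*}
H_0&:\quad2^{j/K}\Pi_i,&&j\in Z,\quad1\le i\le d,\\
H_n&:\quad S_n\,\mathrm{diag}(K^n,L^{-1},\dots,L^{-1})\,\Pi_i,&&L\in\mathcal L_n,\quad1\le i\le d .
\end{align*}
The \emph{model system} is $\{D(h)T(k)\sigma_n:n\ge0,\ h\in H_n,\ k\in\Z^d\}$. Its Calder\'on sum is
\[
\mathcal M(\xi)=\sum_{n\ge0}\sum_{h\in H_n}|\wh\sigma_n(\da_h\xi)|^2 .
\]
Finally, let $U=\{\frac1{32}<|\xi|<\frac1{16}\}$.

\begin{lemma}\label{lem:model}
In configuration (a), the model system is a frame with constants $1$ and $4d$, and $\mathcal M\le d/(K-1)$ on $U$. In configuration (b), it is not Bessel, and $1\le\mathcal M\le4d$ away from the origin.
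\end{lemma}

\begin{proof}
The support of $\Phi$ lies in a fundamental domain of $\Z^d$. So $H_0$ contributes $\int|\wh f|^2m_0$ to the frame sum and $m_0$ to $\mathcal M$, where
\[
m_0(\xi)=\frac1K\sum_{i=1}^d\sum_{j\in Z}\Phi(2^{j/K}\Pi_i\xi)^2 .
\]
At most $3K$ values of $j$ contribute, so $m_0\le3d$. For $\xi\neq0$ there are exactly $K$ integers $j$ with $\frac18\le2^{j/K}|\xi|<\frac14$, and there is an $i$ with $|\xi_i|\ge|\xi|/\sqrt d$. In (b) this gives $m_0\ge1$ off the origin. In (a) it gives $m_0(\xi)\ge1$ when $|\xi|\ge\frac14$ or $0<|\xi|<\frac1{128}$. Also $m_0=0$ on $U$ in (a), since only integers $0<j<4K$ could contribute there.

The sets $H_n$ with $n\ge1$ contribute at most $d\sum_{n\ge1}K^{-n}=d/(K-1)$ to $\mathcal M$. This proves the claims about $\mathcal M$.

Now let $h\in H_n$ have parameters $L$ and $i=1$. Since $S_n\in SL_d(\Z)$, after relabelling $k$ the Fourier transforms of the functions $D(h)T(k)\sigma_n$ are
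\[
\epsilon_n\,\theta(\xi_1)e^{-2\pi i(a_n+K^nk_1)\xi_1}\;L^{-(d-1)/2}\chi(\xi'/L)e^{-2\pi ik'\cdot\xi'/L}.
\]
Put $c_l(\xi')=\int\wh f(t,\xi')\theta(t)e^{2\pi ilt}dt$. By Parseval's identity in $\xi'$, the total contribution to the frame sum of all terms with $n\ge1$ and $i=1$ is
\begin{equation}\label{eq:resonant}
\sum_{n\ge1}\int\Big(\epsilon_n^2\sum_{L\in\mathcal L_n}\chi(\xi'/L)^2\Big)\sum_{l\in a_n+K^n\Z}|c_l(\xi')|^2\,d\xi' .
\end{equation}
The factor in parentheses lies in $[0,1]$, and it equals $1$ for $|\xi'|\le\frac14$.

In (b), every term of (\ref{eq:resonant}) is at least $\int_{|\xi'|\le1/4}|c_0|^2$. The series therefore diverges for suitable $f$.

In (a), each $l\in\Z$ occurs exactly once. By Parseval's identity in $t$, the quantity (\ref{eq:resonant}) lies between
\[
\int_{|\xi'|\le1/4}\theta(\xi_1)^2|\wh f(\xi)|^2d\xi\qquad\text{and}\qquad\|f\|_2^2 .
\]
The other values of $i$ give the same bounds with the coordinates exchanged. If $\frac1{128}\le|\xi|\le\frac14$, then $\theta(\xi_i)=1$ for some $i$. Adding the contribution of $H_0$ gives the constants $1$ and $4d$.
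\end{proof}

\subsection{Passing to a single generator}

\begin{lemma}\label{lem:single}
Suppose that $\wh\psi$ is continuous and that, for all $\eta$, $s$ and $n\ge1$,
\begin{align}
|\wh\psi(\eta)-\wh\sigma_0(\eta)|&\le K^{-1}\min(1,|\eta|)\jb{\eta}^{-d-1},\label{eq:c1}\\
|\wh\psi(sv_n)-\epsilon_nG_n(s)|&\le K^{-1}2^{-n}\epsilon_n\jb{s}^{-d-1},\label{eq:c2}\\
\epsilon_n|G_n(s)|&\le K^{-1}\jb{s}^{-d-1}.\label{eq:c3}
\end{align}
Then the sets $\mathcal L_n$ can be chosen so that the system
\[
\{D(h)T(k)(\psi-\sigma_n):n\ge0,\ h\in H_n,\ k\in\Z^d\}
\]
has Bessel constant and Calder\'on sum at most $C_d/K$, where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $W_0(\eta)=\jb{\eta}^{d+1}$ and, for $n\ge1$,
\[
W_n(\eta)=\min\big(\jb{\eta},\jb{S_n^{-1}\eta}\big)^{d+1}.
\]
Let $E_n=|\wh\psi-\wh\sigma_n|^2W_n$. Since $S_n$ preserves $\Z^d$, we have $\sum_{\lambda\in\Z^d}W_n(\eta+\lambda)^{-1}\le C_d$. Periodization and the Cauchy--Schwarz inequality give
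\[
\sum_{k\in\Z^d}|\langle f,D(h)T(k)(\psi-\sigma_n)\rangle|^2\le C_d\int|\wh f(\xi)|^2E_n(\da_h\xi)\,d\xi .
\]
As $W_n\ge1$, both claims follow once we show that
\begin{equation}\label{eq:errors}
\sum_{n\ge0}\sum_{h\in H_n}E_n(\da_h\xi)\le C_d/K\qquad\text{for all }\xi .
\end{equation}

By (\ref{eq:c1}), $E_0(\eta)\le K^{-2}\min(1,|\eta|)^2\jb{\eta}^{-d-1}$. The family $H_0$ has at most $dK$ elements per dyadic scale, so it contributes at most $C_d/K$.

For $n\ge1$, conditions (\ref{eq:c1}) and (\ref{eq:c3}) show that $E_n$ is continuous, tends to zero at infinity, and is at most $C_d/K$. By (\ref{eq:c2}),
\[
E_n(S_n(s,0))\le K^{-2}4^{-n}\epsilon_n^2 .
\]
By uniform continuity and decay, there is $\tau_n\in(0,1)$ such that
\[
E_n(S_n(s,u))\le2K^{-2}4^{-n}\epsilon_n^2\qquad\text{unless }\tau_n\le|u|\le\tau_n^{-1}.
\]
Choose the sets $\mathcal L_n$ so sparse that all the intervals $[\tau_nL,\tau_n^{-1}L]$, for $n\ge1$ and $L\in\mathcal L_n$, are pairwise disjoint. For given $\xi$ and $i$, at most one pair $(n,L)$ then falls in the exceptional range, and it contributes at most $C_d/K$. The remaining pairs contribute at most
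\[
\sum_{n\ge1}\epsilon_n^{-2}\cdot2K^{-2}4^{-n}\epsilon_n^2\le K^{-2}.
\]
This proves (\ref{eq:errors}).
\end{proof}

\subsection{The counterexamples}

\begin{theorem}\label{theo:sharp}
Let $d\ge2$ and $\epsilon>0$. Let $\mathcal X$ be either
\begin{itemize}
\item the space $C_c^k(\R^d)$, for a given finite $k$, or
\item the space of Schwartz functions with $|\psi(x)|\le Ce^{-w(|x|)}$ for some $C$, where $w\ge0$ is a given nondecreasing function with $\int_1^\infty w(t)t^{-2}dt<\infty$.
\end{itemize}
Then both parts of Theorem \ref{theo:main} fail in $\mathcal X$:
\begin{itemize}
\item[i.] There are a countable family $H$ and $\psi\in\mathcal X$ such that $\{D(h)T(k)\psi\}_{h\in H,\,k\in\Z^d}$ is a frame with constants $1/2$ and $5d$, while $\Cal_\psi\le\epsilon$ on the annulus $U$.
\item[ii.] There are a countable family $H$ and $\psi\in\mathcal X$ with $1/2\le\Cal_\psi\le5d$ off the origin, such that the affine system is not Bessel for any of the lattices $l^{-1}\Z^d$, $l=1,2,\dots$
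\end{itemize}
\end{theorem}

\begin{proof}
It suffices to find, for each $K$ and each configuration, numbers $b_n,\epsilon_n$ and a function $\psi\in\mathcal X$ satisfying (\ref{eq:c1})--(\ref{eq:c3}). Indeed, for large $K$, Lemmas \ref{lem:model} and \ref{lem:single} and the triangle inequality in $\ell^2$ then give $i$ in configuration (a) and $ii$ in configuration (b). In $ii$ we also use that $l^{-1}\Z^d$ contains $\Z^d$.

\medskip
\emph{Schwartz generators.} Choose cutoffs with slightly larger plateaus, and convolve them with tensor powers of the measure in Lemma \ref{lem:weights}, $ii$. This gives $\Phi,\theta,\chi$ as above whose inverse Fourier transforms are $O(e^{-w(a|x|)})$ for every $a>0$. This decay is preserved by tensor products and by affine changes of variable. So all $\sigma_n$ belong to $\mathcal X$.

Let $c>0$ be the distance from $0$ to the support of $\theta$. Take $b_n=nb$, with an integer $b\ge\max(2\sqrt d,1/c)$. Then $\Phi$ vanishes on every line $\R v_n$. So does $\wh\sigma_j$ for $j\ge1$ and $j\ne n$: if $G_j(s)\ne0$, then $|s|\ge c$, and the argument of $\chi$ in $\wh\sigma_j(sv_n)$ has length $|s|\,|b_n-b_j|\ge1$.

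Put $\psi=\sum_{n\ge0}\sigma_n$. Each $\wh\sigma_n$ has compact support away from the origin. We can therefore take the $\epsilon_n$ so small that (\ref{eq:c1}) and (\ref{eq:c3}) hold, and that the series converges both in the Schwartz space and in the norm $\sup_xe^{w(|x|)}|\psi(x)|$. The left side of (\ref{eq:c2}) is zero.

\medskip
\emph{Compactly supported generators.} Put $m=k+d+1$ and $\nu=m+2$. We construct $\psi=\sum_{n\ge0}\psi_n$, with each $\wh\psi_n$ divisible by $\eta_1^\nu$.

The functions $\eta_1^{-\nu}\wh\sigma_0$ and $s^{-\nu}G_n$ are smooth with compact support, and $C_c^\infty$ is dense in the Schwartz space. So we can choose $\gamma_0\in C_c^\infty(\R^d)$ such that $\wh\psi_0=\eta_1^\nu\wh\gamma_0$ satisfies (\ref{eq:c1}) with half the right side. Likewise we choose $\gamma_n\in C_c^\infty(\R)$, for $n\geq1$, with
\begin{equation}\label{eq:gamma}
|s^\nu\wh\gamma_n(s)-G_n(s)|\le\tfrac13K^{-1}2^{-n}\jb{s}^{-d-1}.
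\end{equation}
Fix $\kappa\in C_c^\infty(\R^{d-1})$ with integral $1$. For integers $b_n$ still to be chosen, set $\epsilon_n=b_n^{-m-1}$ and
\[
\wh\psi_n(\eta)=\epsilon_n\,\eta_1^\nu\;\wh\gamma_n\Big(\frac{\eta_2}{b_n}\Big)\;\wh\kappa\Big(\eta_1-\frac{\eta_2}{b_n},\eta_3,\dots,\eta_d\Big).
\]
Then $\wh\psi_n(sv_n)=\epsilon_ns^\nu\wh\gamma_n(s)$. If $\gamma_n$ is supported in $[-b_n,b_n]$, then $\psi_n$ is supported in a ball that depends only on $\kappa$.

Let $\zeta\in\R^d$ be the vector formed by the arguments of $\wh\gamma_n$ and $\wh\kappa$. Then $|\eta_1|\le2|\zeta|$ and $|\eta|\le3b_n|\zeta|$. The rapid decay of $\wh\gamma_n\otimes\wh\kappa$ in $\zeta$ gives
\begin{equation}\label{eq:late}
|\wh\psi_n(\eta)|\le C_n\,b_n^{-1}\min(1,|\eta|)\jb{\eta}^{-m},
\end{equation}
with $C_n$ independent of $b_n$.

The sum $\sum_{j<n}\wh\psi_j$ is $\eta_1^\nu$ times a Schwartz function that does not depend on $b_n$. Hence, with $C_n'$ independent of $b_n$,
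\begin{equation}\label{eq:early}
\Big|\sum_{j<n}\wh\psi_j(sv_n)\Big|\le C_n'|s|^\nu\jb{b_ns}^{-\nu-d-1}\le C_n'\,b_n^{-1}\epsilon_n\jb{s}^{-d-1}.
\end{equation}

Now choose $b_1,b_2,\dots$ in turn. Take $b_n$ so large that $\gamma_n$ is supported in $[-b_n,b_n]$, that (\ref{eq:c3}) holds, and that
\[
\frac{C_n'}{b_n}\le\frac{2^{-n}}{3K},\qquad\frac{C_n}{b_n}\le\frac{2^{-n}}{2K},\qquad\frac{C_n}{b_n}\le\frac{2^{-n}2^{-j}\epsilon_j}{3K}\quad(1\le j<n).
\]
By (\ref{eq:late}), the series defining $\psi$ satisfies (\ref{eq:c1}), and $|\wh\psi|\le C\jb{\eta}^{-k-d-1}$. So $\psi\in C^k$, and its support is compact.

It remains to check (\ref{eq:c2}). On the line $\R v_n$ the error comes from $\psi_n$, from the earlier terms and from the later terms. By (\ref{eq:gamma}), (\ref{eq:early}) and (\ref{eq:late}) respectively, each of these is at most one third of the right side of (\ref{eq:c2}).
\end{proof}

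Combining Theorems \ref{theo:main} and \ref{theo:sharp} with Lemma \ref{lem:weights}, $i$, we obtain the exact threshold.

\begin{corollary}\label{cor:threshold}
Let $d\ge2$, and let $w\ge0$ be nondecreasing with $s\mapsto w(e^s)$ convex. Each of the two parts of Theorem \ref{theo:main} holds for all families of matrices and all Schwartz generators with $|\psi(x)|\le Ce^{-w(|x|)}$ if and only if
\[
\int_1^\infty\frac{w(t)}{t^2}\,dt=\infty .
\]
\end{corollary}

Theorem \ref{theo:sharp} also shows that the order $N_H$ cannot be replaced by a number that depends only on the dimension.

\appendix

\section{Decay weights}

We include the proofs of two classical facts about weights; compare \cite[Chapter IV]{Koosis}.

\begin{lemma}\label{lem:weights}
Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing.
\begin{itemize}
\item[i.] If $w(e^s)$ is convex and $\int_1^\infty w(t)t^{-2}dt=\infty$, then every nonzero $\psi$ with $|\psi(x)|\le Ce^{-w(|x|)}$ has Carleman decay.
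\item[ii.] If $\int_1^\infty w(t)t^{-2}dt<\infty$, then for every $\delta>0$ there is a probability measure $\rho$ on $[-\delta,\delta]$ such that $\wh\rho(x)=O(e^{-w(a|x|)})$ for every $a>0$.
\end{itemize}
\end{lemma}

\begin{proof}
$i$. The slopes of $w(e^s)$ tend to infinity, since otherwise $w(t)=O(\log t)$ and the integral would converge. So all moments of $\psi$ are finite. For large $t$, let $\lambda$ be the right derivative of $w(e^s)$ at $s=\log t$, and put $n=\lfloor\lambda\rfloor-d-1$. By convexity, for $y\ge1$,
\[
y^{n+d+1}e^{-w(y)}\le y^\lambda e^{-w(y)}\le t^\lambda e^{-w(t)}\le t^{n+d+2}e^{-w(t)}.
\]
Hence $M_n\le Ct^{n+d+2}e^{-w(t)}$, with $C$ independent of $t$. Therefore
\[
\log\sup_n\frac{t^n}{M_n}\ge w(t)-(d+2)\log t-C,
\]
and the third Denjoy--Carleman condition holds.

$ii$. By monotonicity, $\sum_{j\ge0}2^{-j}w(a2^j)<\infty$ for every $a$. So we can choose $A_j\to\infty$ slowly enough that the integers $m_j=\lceil w(A_j2^j)\rceil$ satisfy $\sum_j2^{-j}m_j<\infty$. Let $\rho$ be the convolution, over all $j\ge j_0$, of $m_j$ copies of the uniform distribution on $[-2^{-j},2^{-j}]$. It is supported in $[-\delta,\delta]$ when $j_0$ is large. If $j\ge j_0$ and $2^j\le|x|<2^{j+1}$, then
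\[
|\wh\rho(x)|\le(2\pi)^{-m_j}\le e^{-w(A_j|x|/2)}.\qedhere
\]
\end{proof}

\end{document}
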